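# Short proofs of the main theorems on component lattices of stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the *constancy*, *finiteness* and *associativity* theorems of Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo, under their original hypotheses. Constancy and associativity are two cases of one cartesian square, proved by induction on infinitesimal thickenings. Finiteness follows by descent from the fact that a general subtorus has the same fixed locus as the whole torus.

## 1 Introduction

**1.1.1. Overview.** Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo [2] attach to an algebraic stack its *component lattice*, which indexes the connected components of the stacks of graded and filtered points of Halpern-Leistner [4]. Their paper has three main results, [2, Theorems 6.1.2, 6.2.3 and 6.3.6]. We prove all three, as Theorems 4.1.2, 4.2.2 and 4.3.2 below. We take definitions from [2], but use none of its results. We do not treat the derived variants remarked on there.

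**1.1.2. The constancy and associativity theorems.** Let $D\subset C$ be cones in the component lattice of $\mathcal X$, and let $E$ be the span of $D$. Under a condition on weights, Theorem 3.3.2 gives an isomorphism of stacks of filtrations
$$\mathcal X_C^+\;\simeq\;\mathcal X_D^+\times_{\mathcal X_E}\mathcal X_{C+E}^+ .$$
For $\mathrm{BGL}(3)$, one instance says that a full flag is a line together with a flag in the quotient. Constancy is the case where $D$ is a ray and $C$ is a chamber. Associativity is the case where $C$ is a composite in the Hall category and $D$ is its first factor.

In [2], constancy rests on cotangent complexes of derived mapping stacks, on $\Theta$-action retracts and étale morphisms between them, and on the special cone closure. Associativity takes a second cotangent complex computation and the bijectivity result [4, Proposition 3.4.4]. We replace all of these by one vanishing of Ext groups and a direct use of Tannaka duality, which already underlies the algebraicity of the stacks involved.

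**1.1.3. The finiteness theorem.** We show in Proposition 4.2.6 that a component of the stack of graded points does not change when the torus is replaced by a general subtorus. Finiteness then follows by induction on dimension.

The two main inputs, a torus quotient atlas and Sumihiro's theorem, are also used in [2]. The proof there goes on to develop tame, locally finite and coherent formal lattices, proves a gluing lemma for them, stratifies the stack by quotient stacks, and compares cotangent complexes. None of these steps is needed here.

**1.1.4. Related work.** The statements, and the insight that weights in cohomological degrees $0$ and $1$ control filtrations, are due to [2]. Proposition 2.2.2 condenses the argument of [2, §4.2], and Lemma 3.3.3 is the tangent space comparison of [2, Lemmas 5.3.6 and 5.4.4]. Our description of fibres as fixed loci and our count of morphisms adapt [2, Lemma 3.1.8 and Theorem 6.2.5].

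Constructing morphisms order by order and then applying Tannaka duality is the method of Alper, Hall and Rydh [1]. Jelisiejew and Sienkiewicz [5] study Białynicki-Birula decompositions through formal neighbourhoods in a similar way. For algebraic spaces, Mayeux [7] studies attractors attached to monoids, including their compatibility with faces and their finiteness. Earlier results towards associativity are [4, Proposition 3.4.4] and that of Kinjo, Park and Safronov [6, Proposition 5.22].

**1.1.5. Conventions.**

- The base $S$ is a quasi-separated, locally noetherian algebraic space. Morphisms and mapping stacks are taken over $S$.
- $\mathcal X$ is an algebraic stack, quasi-separated and locally of finite type over $S$, with affine stabilizers and separated inertia. We write $\mathbb L=\mathbb L_{\mathcal X/S}$. Pullbacks of complexes are derived.
- Vector spaces $E,F,\dots$ are finite-dimensional over $\mathbb Q$. Lattices have full rank, and cones are polyhedral.

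## 2 The component lattice

### 2.1 Graded points and faces

**2.1.1.** We recall the definitions of [2, §3], together with the rigidity of tori.

**2.1.2. Graded points.** For a lattice $\Lambda\subset F$, put $M=\Lambda^\vee$ and $T=\operatorname{Spec}\mathbb Z[M]$. A subspace $E\subset F$ determines a subtorus $T_E$ with cocharacter lattice $\Lambda\cap E$. A point of $\mathrm{Map}(\mathrm BT,\mathcal X)$ over a scheme $Y$ is a pair $(x,\rho)$, with $x\in\mathcal X(Y)$ and $\rho\colon T_Y\to\mathrm{Aut}(x)$ a homomorphism. This stack is algebraic and locally of finite type over $S$ [4, Proposition 1.1.2]. Letting $\Lambda$ shrink, set
$$\mathrm{Grad}^F(\mathcal X)=\operatorname*{colim}_\Lambda\,\mathrm{Map}(\mathrm BT,\mathcal X).$$

The next lemma is standard; compare [4, Proposition 1.3.9].

**2.1.3. Lemma.** *A surjection $T\to T'$ of split tori induces an open and closed immersion $\mathrm{Map}(\mathrm BT',\mathcal X)\to\mathrm{Map}(\mathrm BT,\mathcal X)$.*

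*Proof.* Let $H$ be the kernel, and let $(x,\rho)$ be a point over a noetherian affine scheme $Y$. We must show that the subfunctor $Y_0\subset Y$ where $\rho|_H$ is trivial is open and closed. It is a closed subscheme, since $\mathrm{Aut}(x)$ is separated and $\mathcal O(H)$ is a free $\mathbb Z$-module. A diagonalizable group has no non-zero homomorphism to a vector group, so by induction $Y_0$ contains every infinitesimal neighbourhood of each of its points. By Krull's intersection theorem, it is open. ∎

**2.1.4. Faces.** The rational component lattice $\mathrm{CL}_{\mathbb Q}(\mathcal X)$ is the functor $F\mapsto\pi_0(\mathrm{Grad}^F(\mathcal X))$. A *face* $(F,\alpha)$ is a choice of component $\mathcal X_\alpha\subset\mathrm{Grad}^F(\mathcal X)$. By Lemma 2.1.3, $\mathcal X_\alpha$ is a component of $\mathrm{Map}(\mathrm BT,\mathcal X)$ once $\Lambda$ is small enough, and we always choose such a $\Lambda$.

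A linear map $f\colon E\to F$ gives a face $\alpha\circ f$ and a morphism $\mathcal X_\alpha\to\mathcal X_{\alpha\circ f}$. This is an isomorphism if $f$ is surjective, again by Lemma 2.1.3. We call $f$ a *morphism of faces* $\alpha\circ f\to\alpha$. When $\alpha$ is fixed and $E\subset F$, we write $\mathcal X_E=\mathcal X_{\alpha|_E}$.

Choose a field-valued point $(x,\rho)$ of $\mathcal X_\alpha$, and let $\ker\alpha\subset F$ be the span of the cocharacters killed by $\rho$. By Lemma 2.1.3, $\alpha$ factors through a quotient $F/K$ if and only if $K\subset\ker\alpha$. Hence $\ker\alpha$ is independent of the point, and
$$\ker(\alpha\circ f)=f^{-1}(\ker\alpha).$$
The face is *non-degenerate* if $\ker\alpha=0$. Every morphism out of such a face is injective.

### 2.2 Special faces

**2.2.1.** A non-degenerate face $\alpha$ is *special* if every morphism $\alpha\to\alpha'$ to a non-degenerate face that induces $\mathcal X_{\alpha'}\simeq\mathcal X_\alpha$ is an isomorphism. The statement of the constancy theorem involves the *special face closure*, which we now construct.

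**2.2.2. Proposition.** *Every face $(E,\beta)$ has a morphism $i$ to a special face $(F,\alpha)$ inducing $\mathcal X_\alpha\simeq\mathcal X_\beta$. Every morphism from $\beta$ to a special face factors uniquely through $i$.*

*Proof.* Consider morphisms $i\colon\beta\to\alpha$ with $\alpha$ non-degenerate that induce $\mathcal X_\alpha\simeq\mathcal X_\beta$. The quotient $E\to E/\ker\beta$ is one. For all of them, $\dim F\leq\dim\mathrm{Aut}(x)$, where $x$ is a fixed point in the image of $\mathcal X_\beta\to\mathcal X$. Choose one with $\dim F$ maximal. Then $\alpha$ is special.

Let $g\colon(E,\beta)\to(F',\gamma)$ be a morphism with $\gamma$ special. Apply $\mathrm{Grad}^{F'}$ to $\mathcal X_\alpha\simeq\mathcal X_\beta$. This shows that restriction along $i\oplus\mathrm{id}$ is a bijection from faces on $F\oplus F'$ extending $\alpha$ to faces on $E\oplus F'$ extending $\beta$, and that it preserves the associated stacks.

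Let $\delta$ correspond to $\gamma\circ(g,\mathrm{id})$. Then $\delta|_{F'}=\gamma$ and $\mathcal X_\delta\simeq\mathcal X_\gamma$. As $\gamma$ is special, $F'\to(F\oplus F')/\ker\delta$ is an isomorphism. Thus $\delta=\gamma\circ(h,\mathrm{id})$ for a morphism $h\colon\alpha\to\gamma$.

A face of the form $\gamma\circ(h,\mathrm{id})$ determines $h$, because its kernel is the graph of $-h$. Hence $\gamma\circ(hi,\mathrm{id})=\gamma\circ(g,\mathrm{id})$ gives $hi=g$. If $h'$ is another factorization, the bijection gives $\gamma\circ(h',\mathrm{id})=\delta$, so $h'=h$. ∎

## 3 Cone filtrations

### 3.1 Cones and weights

**3.1.1.** Throughout §3 we fix a face $(F,\alpha)$, possibly degenerate. We first express the definitions of [2, §§5.1 and 5.3] using the single torus $T$.

**3.1.2. The stack $\mathcal X_D^+$.** For a cone $D\subset F$ with span $E$, put
$$D^*=\{m\in M: m\geq0\text{ on }D\},\qquad \Theta_D=(\operatorname{Spec}\mathbb Z[D^*])/T .$$
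The monoid $D^*$ is finitely generated, and the monomial $m$ has degree $m$. Splitting $T\simeq T_E\times T/T_E$ shows that $\Theta_D$ depends only on the monoid $\Lambda\cap D$, and is the stack $\Theta_{\Lambda\cap D}$ of [2]. For example, $\Theta_E=\mathrm BT_E$, and a ray gives $\mathbb A^1/\mathbb G_{\mathrm m}$.

The stack $\mathrm{Map}(\Theta_D,\mathcal X)$ is algebraic and locally of finite type over $S$ [1, Theorem 10.17]. Its colimit over $\Lambda$ is denoted $\mathrm{Filt}^D(\mathcal X)$. Killing the monomials outside $E^*$ gives a closed immersion $\Theta_E\to\Theta_D$, and hence
$$\mathrm{gr}\colon\mathrm{Filt}^D(\mathcal X)\to\mathrm{Grad}^E(\mathcal X).$$
Set $\mathcal X_D^+=\mathrm{gr}^{-1}(\mathcal X_E)$. In particular, $\mathcal X_E^+=\mathcal X_E$.

**3.1.3. Weights.** For a field-valued point $\xi\colon\mathrm BT_k\to\mathcal X$ of $\mathcal X_\alpha$, the complex $\xi^*\mathbb L$ is $M$-graded and has no cohomology above degree $1$. A *weight* of $\alpha$ is an element $w\in M\subset F^\vee$ such that $H^j(\xi^*\mathbb L)_w\neq0$ for some $\xi$ and some $j\in\{0,1\}$.

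By Nakayama's lemma, it is equivalent to ask that $\tau^{\geq0}(\mathbb L|_{\mathcal X_\alpha})_w\neq0$. With our grading convention, these are the *tangent weights* of [2], the negatives of the cotangent weights.

The hyperplanes $w^\perp$, for non-zero weights $w$, form the *cotangent arrangement* of $\alpha$. The stack $\mathcal X$ has *finite cotangent weights* if each face has finitely many weights up to positive scaling.

### 3.2 Deformation theory

**3.2.1.** We collect the general facts used in §3.3. For an $M$-graded ring $A$ over $S$, write $\mathcal X^T(A)$ for the groupoid of morphisms $(\operatorname{Spec}A)/T\to\mathcal X$. All Hom and Ext groups are taken in the category of graded modules with degree-preserving maps.

**3.2.2. Three standard facts.**

(i) *A morphism of algebraic stacks locally of finite type over $S$ is an isomorphism if it is an equivalence on points over every Artin local ring.*

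Indeed, it is injective on stabilizer group schemes, so it is representable. It is étale by the infinitesimal criterion, and it is universally bijective.

(ii) *Let $\tilde A\to A$ be a graded square-zero extension with kernel $J$, and let $f\in\mathcal X^T(A)$. The obstruction to lifting $f$ lies in $\mathrm{Ext}^1_A(f^*\mathbb L,J)$. If it vanishes, the isomorphism classes of lifts form a torsor under $\mathrm{Ext}^0_A(f^*\mathbb L,J)$, and each lift has automorphism group $\mathrm{Ext}^{-1}_A(f^*\mathbb L,J)$. These descriptions are functorial in the extension.*

This is the basic property of the cotangent complex. See Olsson [8, Theorem 1.5] for representable $f$, and Pridham [9, §8.1] in general.

(iii) *Let $A$ be a graded algebra of finite type over an Artin local ring $R$, with $A^T=R$. Let $I$ be a homogeneous ideal with $I^T=0$. Then $\mathcal X^T(A)\simeq\lim_n\mathcal X^T(A/I^n)$.*

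Indeed, $(\operatorname{Spec}A)/T$ is excellent, and is coherently complete along $I$ by [1, Theorem 1.6]. So the Tannaka duality of Hall and Rydh [3, Theorem 1.1] applies, in the form given in [1, §1.7]. It is stated for noetherian targets with affine stabilizers. This suffices, since each object on either side lands in a quasi-compact open substack of $\mathcal X$.

### 3.3 The comparison square

**3.3.1.** Let $D\subset C\subset F$ be cones, where $C$ spans $F$ and $D$ spans $E$. We have $C^*\subset D^*$ and $(C+E)^*=C^*\cap E^*$. Killing the monomials outside $E^*$ takes the inclusion $\mathbb Z[C^*]\subset\mathbb Z[D^*]$ to the inclusion $\mathbb Z[(C+E)^*]\subset\mathbb Z[E^*]$. On mapping stacks, this gives a commutative square
$$\begin{array}{ccc}
\mathcal X_C^+&\longrightarrow&\mathcal X_D^+\\
\downarrow&&\downarrow\\
\mathcal X_{C+E}^+&\longrightarrow&\mathcal X_E .
\end{array}\tag{3.3.1.1}$$
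The right arrow is $\mathrm{gr}$, and the left arrow commutes with the morphisms $\mathrm{gr}$ to $\mathcal X_\alpha$.

To see that the horizontal arrows land in the stated substacks, it suffices to check the lower one. The torus $T_E$ acts trivially on the connected scheme $\operatorname{Spec}k[(C+E)^*]$. A $k$-point $f$ of $\mathcal X_{C+E}^+$ therefore maps this scheme to $\mathrm{Grad}^E(\mathcal X)$. The point $1$ goes to the image of $f$, and the origin goes into $\mathcal X_E$.

**3.3.2. Theorem.** *Suppose that every weight of $\alpha$ that is non-negative on $D$, and not identically zero on $D$, is non-negative on $C$. Then the square (3.3.1.1) is cartesian.*

*Proof.* Filtered colimits preserve cartesian squares, so we may fix $\Lambda$. By §3.2.2(i), it suffices to compare points over an Artin local ring $R$, with residue field $k$.

Choose $v\in\Lambda$ in the relative interior of $D$. Every $m\in D^*$ has $m(v)\geq0$, with equality exactly when $m\in E^*$. Let $A_n\subset A_n'$ be the quotients of $R[C^*]\subset R[D^*]$ by the monomials with $m(v)>n$. Then
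$$A_0=R[(C+E)^*],\qquad A_0'=R[E^*].$$
Since $C$ spans $F$, the only invertible element of the monoid $C^*$ is $0$. So $A_n$ has a unique maximal homogeneous ideal, with quotient $k$. Let $\mathcal X^T(A_n)_\alpha$ consist of the morphisms whose restriction to $\mathrm BT_k$ is a point of $\mathcal X_\alpha$.

Let $n\geq1$ and $f\in\mathcal X^T(A_{n-1})_\alpha$. We claim that the groupoid of lifts of $f$ to $A_n$ maps by an equivalence to the groupoid of lifts of its image to $A_n'$.

The kernels $J\subset J'$ of $A_n\to A_{n-1}$ and $A_n'\to A_{n-1}'$ have square zero. The quotient $J'/J$ lives in the degrees $m\in D^*\setminus C^*$ with $m(v)=n$. By hypothesis, none of these degrees is a weight.

Represent $f^*\mathbb L$ by a minimal, bounded above complex $L$ of finite graded free $A_{n-1}$-modules. Minimality means that $L\otimes k$ has zero differential, so for $j\geq0$ the module $L^j$ is generated in degrees that are weights. Hence $\mathrm{Hom}(L^j,J'/J)=0$ for $j\geq0$, and $\mathrm{Ext}^i(L,J'/J)=0$ for $i\leq0$. Therefore
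$$\mathrm{Ext}^i_{A_{n-1}}(L,J)\longrightarrow\mathrm{Ext}^i_{A_{n-1}}(L,J')=\mathrm{Ext}^i_{A'_{n-1}}(L\otimes A'_{n-1},J')$$
is bijective for $i\leq0$ and injective for $i=1$. The claim follows from §3.2.2(ii).

By induction on $n$, we obtain
$$\mathcal X^T(A_n)_\alpha\simeq\mathcal X^T(A_n')\times_{\mathcal X^T(A_0')}\mathcal X^T(A_0)_\alpha .$$
As $C^*$ is finitely generated, the ideals defining the $A_n$ are cofinal with the powers of the ideal defining $A_0$, and likewise for the $A_n'$. Passing to the limit by §3.2.2(iii) shows that the square is cartesian on $R$-points. ∎

We also need a partial converse.

**3.3.3. Lemma.** *In the situation of §3.3.1, suppose that $\mathcal X_C^+\to\mathcal X_D^+$ is an isomorphism. Then every weight of $\alpha$ that is non-negative on $D$ is non-negative on $C$.*

*Proof.* A $k$-point $\xi$ of $\mathcal X_\alpha$ gives a point $\Theta_{C,k}\to\mathrm BT_k\to\mathcal X$ of $\mathcal X_C^+$. By §3.2.2(ii), its first-order deformations ($j=0$) and infinitesimal automorphisms ($j=1$) are
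$$\mathrm{Ext}_k^{-j}(\xi^*\mathbb L,k[C^*])=\bigoplus_{m\in C^*}\bigl(H^j(\xi^*\mathbb L)_m\bigr)^\vee .$$
This does not change when $\Lambda$ shrinks. The image point in $\mathcal X_D^+$ has the same description with $D^*$ in place of $C^*$, and the map is the inclusion of summands. Hence the summands with $m\in D^*\setminus C^*$ vanish. ∎

**3.3.4. Special cones.** A cone $D$ spanning a special face $(F,\alpha)$ is *special* if no strictly larger cone $C\subset F$ induces $\mathcal X_C^+\simeq\mathcal X_D^+$. We say that a cone is *cut out by weights* if it is an intersection of half-spaces $\{w\geq0\}$ for weights $w$ of $\alpha$.

**3.3.5. Corollary.** *Suppose that $\mathcal X$ has finite cotangent weights and $\alpha$ is special. A cone $D$ spanning $F$ is special if and only if it is cut out by weights.*

*Proof.* Let $C$ be the cone cut out by all weights that are non-negative on $D$. Theorem 3.3.2, with $E=F$, gives $\mathcal X_C^+\simeq\mathcal X_D^+$. By Lemma 3.3.3, $C$ is the largest cone with this property. So $D$ is special exactly when $D=C$. ∎

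## 4 Main results

### 4.1 The constancy theorem

**4.1.1.** An element $\lambda\in|\mathrm{CL}_{\mathbb Q}(\mathcal X)|$ is a face $(\mathbb Q,\lambda)$. The cone $\mathbb Q_{\geq0}$ in this face gives the component $\mathcal X_\lambda^+$ of the stack of rational filtrations that lies over $\mathcal X_\lambda$.

**4.1.2. Theorem.** *Suppose that $\mathcal X$ has finite cotangent weights. Let $i\colon(\mathbb Q,\lambda)\to(F,\alpha)$ be the special face closure of $\lambda$. Then $\ell=i(1)$ is interior to a chamber $C$ of the cotangent arrangement of $\alpha$, and $i$ induces isomorphisms*
$$\mathcal X_\alpha\simeq\mathcal X_\lambda,\qquad\mathcal X_C^+\simeq\mathcal X_\lambda^+ .$$

*Proof.* The first isomorphism is Proposition 2.2.2. With $E=\mathbb Q\ell$, it says that $\mathcal X_F\simeq\mathcal X_E$. By Lemma 3.3.3 for the cones $E\subset F$, a weight vanishing at $\ell$ is non-negative on $F$, and so is zero. Hence $\ell$ is interior to a chamber $C$.

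If $\ell\neq0$, take $D=\mathbb Q_{\geq0}\ell$. Every weight that is positive at $\ell$ is non-negative on $C$, and $C+E=F$. Theorem 3.3.2 gives
$$\mathcal X_C^+\simeq\mathcal X_\lambda^+\times_{\mathcal X_\lambda}\mathcal X_\alpha\simeq\mathcal X_\lambda^+ .$$

If $\ell=0$, then $C=F$, so $\mathcal X_C^+=\mathcal X_\alpha\simeq\mathcal X_\lambda$. Also $\ker\lambda=\mathbb Q$, so $\lambda$ has no non-zero weights. Theorem 3.3.2 for the cones $\mathbb Q_{\geq0}\subset\mathbb Q$ in the face $\lambda$ gives $\mathcal X_\lambda\simeq\mathcal X_\lambda^+$. ∎

### 4.2 The finiteness theorem

**4.2.1.** The stack $\mathcal X$ has *quasi-compact graded points* if $\mathcal X_\alpha\to\mathcal X$ is quasi-compact for every face $\alpha$. We prove the following theorem in §4.2.7, and assume its hypotheses until then. In particular, every $\mathcal X_\alpha$ is quasi-compact.

**4.2.2. Theorem.** *Suppose that $\mathcal X$ is quasi-compact and has quasi-compact graded points. Then its special faces and special cones fall into finitely many isomorphism classes, and the set of morphisms between any two of them is finite.*

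**4.2.3. General subspaces.** A property holds for *general* $E\subset F$ if there are finitely many hyperplanes in $F$ such that it holds for every subspace $E$ contained in none of them. We shall use the following observation twice.

(∗) *Let $\mathcal S$ be a set of subspaces of $F$. Suppose that for every $F'\subset F$, a general proper subspace of $F'$ is not in $\mathcal S$. Then $\mathcal S$ is finite.*

Indeed, by induction on $\dim F'$, each $F'$ contains only finitely many members of $\mathcal S$.

For a $T$-space $Z$, write $Z^E$ for the fixed locus of $T_E$. The next lemma is classical for varieties.

**4.2.4. Lemma.** *Let $T$ act on an algebraic space $Z$ that is quasi-separated and of finite type over a noetherian base. Then $Z^F$ is closed in $Z$, and $Z^E=Z^F$ for general $E\subset F$.*

*Proof.* By Sumihiro's theorem in the form [1, Corollary 10.2], $Z$ has an equivariant étale cover by an affine scheme. Fixed loci of tori commute with equivariant étale base change [4, Corollary 1.1.7]. So we may assume that $Z=\operatorname{Spec}A$, with $A$ noetherian.

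Then $Z^E$ is cut out by the homogeneous elements whose degree is non-zero on $E$. The ideal of $Z^F$ is generated by finitely many homogeneous elements, of non-zero degrees $m_1,\dots,m_r$. If $E$ lies in none of the hyperplanes $m_j^\perp$, the two ideals agree. ∎

**4.2.5. A torus atlas.** By [4, Lemma 4.4.6], quasi-compactness of $\mathcal X$ alone gives a smooth, surjective, representable morphism
$$p\colon\mathcal U=U/G\longrightarrow\mathcal X,$$
with $U$ affine and $G$ a split torus, such that $\mathrm{Grad}^F(\mathcal U)\to\mathrm{Grad}^F(\mathcal X)$ is smooth and surjective for every $F$.

Let $N$ be the space of rational cocharacters of $G$. A graded point of $\mathcal U$ is a point together with a homomorphism to its stabilizer in $G$, so
$$\mathrm{Grad}^F(\mathcal U)=\coprod_{\phi\colon F\to N}U^{\phi(F)}/G .\tag{4.2.5.1}$$
Write $\mathcal U_\alpha\subset\mathrm{Grad}^F(\mathcal U)$ for the preimage of $\mathcal X_\alpha$.

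**4.2.6. Proposition.** *For every face $(F,\alpha)$, the stack $\mathcal U_\alpha$ is quasi-compact, and $\mathcal X_\alpha\to\mathcal X_E$ is an isomorphism for general $E\subset F$.*

*Proof.* Consider the square
$$\begin{array}{ccc}
\mathcal U_\alpha&\longrightarrow&\mathrm{Grad}^E(\mathcal U)\\
\downarrow&&\downarrow\\
\mathcal X_\alpha&\longrightarrow&\mathrm{Grad}^E(\mathcal X).
\end{array}$$
Choose a smooth surjection $Y\to\mathcal X_\alpha$ with $Y$ affine. The algebraic space $Z=Y\times_{\mathcal X}\mathcal U$ is quasi-separated and of finite type over $Y$, and $T$ acts on it through the grading. Lifting a morphism $\mathrm BT_E\times Y\to\mathcal X$ to $\mathcal U$ means giving a section of $Z/T_E\to\mathrm BT_E\times Y$, that is, a fixed point. So the two columns pull back over $Y$ to $Z^F$ and $Z^E$. By Lemma 4.2.4, $\mathcal U_\alpha$ is quasi-compact and the square is cartesian for general $E$.

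In particular, $\mathcal U_\alpha$ is open and closed in the union of finitely many summands of (4.2.5.1), indexed by $\phi_1,\dots,\phi_r$. For general $E$, the restrictions $\phi_j|_E$ are distinct, and $U^{\phi_j(E)}=U^{\phi_j(F)}$ by Lemma 4.2.4. The top arrow is then an open and closed immersion.

The right arrow is smooth and surjective, so by descent the bottom arrow is an open and closed immersion too. Its image is the component $\mathcal X_E$. ∎

**4.2.7. Proof of Theorem 4.2.2.**

*Special faces.* Let $\mathcal S$ be the set of subspaces $V\subset N$ such that no larger subspace has the same fixed locus in $U$. It is finite by Lemma 4.2.4 and (∗). For each $V\in\mathcal S$, the image of $U^V\to\mathrm{Grad}^V(\mathcal X)$ meets finitely many components. This gives finitely many faces $\gamma_1,\dots,\gamma_s$ in total. They are non-degenerate because $p$ is representable.

Let $(F,\alpha)$ be a special face. Choose a point of $\mathcal U_\alpha$, given by $\phi\colon F\to N$ and $u\in U^{\phi(F)}$. Enlarging $\phi(F)$ to a member of $\mathcal S$ with the same fixed locus shows that $\alpha=\gamma_j\circ\phi$ for some $j$. In particular, $\phi$ is injective, and $\alpha$ is isomorphic to the restriction of $\gamma_j$ to a subspace.

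By Proposition 4.2.6, a general proper subspace of a non-degenerate face is not special. So by (∗), each $\gamma_j$ has only finitely many special restrictions.

*Morphisms.* Keep $\alpha$, $\phi$ and $u$, and let $\beta$ be any face. For a morphism $f\colon\beta\to\alpha$, the pair $(\phi\circ f,u)$ is a point of $\mathcal U_\beta$. This stack is quasi-compact, so it meets finitely many summands of (4.2.5.1). There are thus finitely many possibilities for $\phi\circ f$, and hence for $f$.

*Special cones.* Each face $\alpha$ has finitely many weights, because $\tau^{\geq0}(\mathbb L|_{\mathcal X_\alpha})$ has coherent cohomology and $\mathcal X_\alpha$ is quasi-compact. By Corollary 3.3.5, each special face is spanned by only finitely many special cones. Finally, a morphism of cones is determined by the morphism of faces that it induces on their spans. ∎

### 4.3 Hall categories and associativity

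**4.3.1.** Suppose that $\mathcal X$ has finite cotangent weights. We recall the extended Hall category $\mathsf{Hall}^+(\mathcal X)$ from [2, §6.3.3]. Its objects are the special faces. A morphism $(F_0,\alpha_0)\to(F_1,\alpha_1)$ consists of a morphism of faces, which we view as an inclusion, and a special cone $C_1$ that spans $F_1$ and contains $F_0$.

Its composite with a morphism $C_2\colon\alpha_1\to\alpha_2$ is the smallest special cone $C_1\uparrow C_2\subset F_2$ with the following property:

(†) For every $y$ in the relative interior of $C_1$ and every $y'\in C_2$, the cone contains $y+\varepsilon y'$ for some $\varepsilon>0$.

**4.3.2. Theorem.** *Suppose that $\mathcal X$ has finite cotangent weights. For composable morphisms $C_j\colon\alpha_{j-1}\to\alpha_j$ in $\mathsf{Hall}^+(\mathcal X)$, where $1\leq j\leq n$, there is a canonical isomorphism*
$$\mathcal X^+_{C_1\uparrow\cdots\uparrow C_n}\simeq\mathcal X^+_{C_1}\times_{\mathcal X_{\alpha_1}}\cdots\times_{\mathcal X_{\alpha_{n-1}}}\mathcal X^+_{C_n}.$$
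*Here $\mathcal X_{C_j}^+$ maps to $\mathcal X_{\alpha_j}$ by $\mathrm{gr}$, and to $\mathcal X_{\alpha_{j-1}}$ by restriction.*

*Proof.* First let $n=2$. Let $I$ be the set of weights $w$ of $\alpha_2$ such that either

- $w|_{F_1}\neq0$ and $w\geq0$ on $C_1$, or
- $w|_{F_1}=0$ and $w\geq0$ on $C_2$.

Let $C\subset F_2$ be the cone that they cut out. We show that $C=C_1\uparrow C_2$.

Weights of the first kind are positive on the relative interior of $C_1$, and $I$ is finite up to scaling, so $C$ satisfies (†). Any cone satisfying (†) spans $F_2$, and any weight that is non-negative on it belongs to $I$. By Corollary 3.3.5, $C$ is therefore special, and is contained in every special cone satisfying (†).

Next, $C+F_1=C_2$. The inclusion $\supset$ follows from (†). Conversely, $C_2$ is cut out by weights. These vanish on the subspace $F_1\subset C_2$, so they belong to $I$, and $C\subset C_2$.

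By the choice of $I$, Theorem 3.3.2 applies to $C_1\subset C$. It gives
$$\mathcal X^+_{C_1\uparrow C_2}\simeq\mathcal X^+_{C_1}\times_{\mathcal X_{\alpha_1}}\mathcal X^+_{C_2}.$$
This isomorphism commutes with the morphisms $\mathrm{gr}$ to $\mathcal X_{\alpha_2}$, by §3.3.1. The general case follows by induction on $n$. ∎

## References

[1] J. Alper, J. Hall and D. Rydh, *The étale local structure of algebraic stacks*, Ann. Sci. Éc. Norm. Supér. (4) 59 (2026), 125–198. Numbering as in arXiv:1912.06162v4.

[2] C. Bu, D. Halpern-Leistner, A. Ibáñez Núñez and T. Kinjo, *Intrinsic Donaldson–Thomas theory. I. Component lattices of stacks*, arXiv:2502.13892.

[3] J. Hall and D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019), 1633–1675.

[4] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627v5.

[5] J. Jelisiejew and Ł. Sienkiewicz, *Białynicki-Birula decomposition for reductive groups*, J. Math. Pures Appl. 131 (2019), 290–325.

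[6] T. Kinjo, H. Park and P. Safronov, *Cohomological Hall algebras for 3-Calabi–Yau categories*, arXiv:2406.12838v1.

[7] A. Mayeux, *Algebraic magnetism*, with an appendix by M. Romagny, arXiv:2203.08231.

[8] M. Olsson, *Deformation theory of representable morphisms of algebraic stacks*, Math. Z. 253 (2006), 25–62.

[9] J. P. Pridham, *Presenting higher stacks as simplicial schemes*, Adv. Math. 238 (2013), 184–245.
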